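# The classification of W\* Hilbert \*-bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weaver proved that a *local* W\* Hilbert \*-bimodule over a von Neumann algebra $M$ is a direct sum of central summands of $M$. We remove the locality hypothesis. Every W\* Hilbert \*-bimodule, over any von Neumann algebra, is the sum of a degenerate part, determined by a correspondence, and a faithful part, determined by a Tomita correspondence. These two objects form a complete invariant, and all values occur. We deduce explicit classifications in the centered case and in the semifinite case. For faithful bimodules we characterize the complemented sub-bimodules and show that the left inner product is given by a unique operator-valued weight.

## 1. Introduction

### Setting

Let $M$ be a von Neumann algebra. We use the definitions of [We], but write $\sharp$ for the involution of a bimodule and keep $*$ for operator adjoints. Bimodules are unital.

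A *W\* Hilbert \*-bimodule* is an $M$-bimodule $E$ with an antilinear involution $\sharp$ and a bilinear form $\langle\cdot,\cdot\rangle:E\times E\to M$ such that
$$\langle ax,yb\rangle=a\langle x,y\rangle b,\qquad \langle xa,y\rangle=\langle x,ay\rangle,\qquad (ax)^\sharp=x^\sharp a^*,$$
$$\langle x,y\rangle^*=\langle y^\sharp,x^\sharp\rangle,\qquad \langle x,x^\sharp\rangle\ge0,$$
and such that the following hold.

- The maps $a\mapsto\langle x,ay\rangle$ are normal.
- The formula $\|x\|^2=\max(\|\langle x,x^\sharp\rangle\|,\|\langle x^\sharp,x\rangle\|)$ defines a complete norm.
- The unit ball is compact in the *\*-weak topology*. This is the weakest topology making all maps $\langle\cdot,y\rangle$ and $\langle y,\cdot\rangle$ ultraweakly continuous.

Let $Z(E)=\{x: ax=xa\text{ for all }a\in M\}$. The bimodule is *centered* if the span of $MZ(E)$ is \*-weakly dense. It is *local* if, in addition, $\langle x,y\rangle$ is self-adjoint for all self-adjoint $x,y\in Z(E)$.

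We call $E$ *faithful* if $\langle x^\sharp,x\rangle=0$ implies $x=0$. A sub-bimodule is *closed* if its unit ball is \*-weakly compact; this includes all \*-weakly closed sub-bimodules. A closed self-adjoint sub-bimodule $F$ is *complemented* if $E=F+F'$ for another one $F'$ with $\langle F,F'\rangle=0$.

### Previous results

Weaver's structure theorem [We, Theorem 19] states that a local $E$ is isomorphic to $\bigoplus p_iM$ for central projections $p_i$. This sum consists of the families $(a_i)$ for which both $\sum a_i^*a_i$ and $\sum a_ia_i^*$ are bounded. He also proved that centered, \*-weakly closed, self-adjoint sub-bimodules of a local $E$ are complemented [We, Theorem 18].

The closest work beyond the local case is the following.

- For $M=\mathbb C$, the subject reduces to the modular theory of real subspaces of a Hilbert space [RvD].
- Shlyakhtenko [Sh] used real Jordan sub-bimodules in his study of operator-valued semicircular systems.
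- Giorgetti and Yuan [GY] and Wirth [Wi] introduced Tomita bimodules, and Wirth introduced Tomita correspondences. In these objects a modular group is part of the data.
- Kumar and Wirth [KW] showed that Tomita correspondences describe those semicircular systems whose canonical expectation is faithful. They also disintegrated separable Tomita correspondences over semifinite algebras and classified them over type I factors. They remark that it is not obvious how to define a bimodule version of standard subspaces.
- Vernooij and Wirth [VW] recently constructed Tomita correspondences from bounded KMS-symmetric Dirichlet forms.
- Kajiwara, Pinzari and Watatani [KPW] developed index theory for bimodules with two inner products, assuming that the two norms are equivalent.

We start from Weaver's axioms alone. We assume no centrality, trace, modular group, faithfulness, equivalence of norms or separability.

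### The models

Fix a normal semifinite faithful (n.s.f.) weight $\varphi$ on $M$. Let $\mathfrak n=\{a:\varphi(a^*a)<\infty\}$, let $\Lambda:\mathfrak n\to L^2=L^2(M)$ be the GNS map, and let $J_\varphi,\Delta,\sigma_t$ be the modular objects.

A *correspondence* is a Hilbert space $H$ with commuting normal unital left and right actions $\lambda,\rho$ of $M$. We write $\operatorname{End}(H)$ for its algebra of bounded bimodule maps. We write $X(H)$ for the space of bounded right module maps $L^2\to H$. It is an $M$-bimodule, and $u^*v\in M$ for $u,v\in X(H)$.

**The degenerate model.** For a correspondence $H$, put $D(H)=X(H)\oplus X(H)^*$, where $X(H)^*$ is the space of operator adjoints, with
$$a(u,v^*)b=(aub,\,av^*b),\qquad (u,v^*)^\sharp=(v,u^*),\qquad \langle(u_1,v_1^*),(u_2,v_2^*)\rangle=v_1^*u_2 .$$

**The modular model.** A *conjugation* of a correspondence is an antiunitary involution $J$ with $J(a\xi b)=b^*(J\xi)a^*$. A *Tomita correspondence* [Wi] is a triple $(H,J,U)$, where $J$ is a conjugation and $U$ is a strongly continuous unitary group that commutes with $J$ and satisfies
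$$U_t(a\xi b)=\sigma_t(a)(U_t\xi)\sigma_t(b).$$
Write $U_t=A^{it}$ and $S=JA^{1/2}$. Let $E(H,J,U)$ be the set of $x\in X(H)$ for which there is an $x^\sharp\in X(H)$, necessarily unique, such that
$$b^*x\Lambda(a)\in\operatorname{dom}S,\qquad S\big(b^*x\Lambda(a)\big)=a^*x^\sharp\Lambda(b)\qquad(a,b\in\mathfrak n).\tag{1}$$
Its form is $\langle x,y\rangle=(x^\sharp)^*y$.

### New results

**Theorem A.** *Let $M$ be any von Neumann algebra. For every correspondence $H_0$ and every Tomita correspondence $(H_1,J,U)$,*
$$E=D(H_0)\oplus E(H_1,J,U)$$
*is a W\* Hilbert \*-bimodule. Every W\* Hilbert \*-bimodule over $M$ is isomorphic to one of this form. Two of them are isomorphic if and only if $H_0\cong H_0'$ and $(H_1,J,U)\cong(H_1',J',U')$. The bimodule $E$ is faithful if and only if $H_0=0$.*

We call $H_E=H_0\oplus H_1$ the *correspondence of $E$*. The proof also provides a bimodule version of standard subspaces (Proposition 5).

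The invariant simplifies in two cases. Let $Y(H)$ be the space of bounded bimodule maps $L^2\to H$, and call $H$ *centered* if $Y(H)L^2$ is total in $H$. A *reduced datum* $(G,J_G,P,h)$ consists of a correspondence $G$ with a conjugation $J_G$, a correspondence $P$, and $h\in\operatorname{End}(P)$ with $0\le h\le1$ and $\ker(1-h)=0$.

**Theorem B.**

1. *If $M$ is semifinite, the isomorphism classes of W\* Hilbert \*-bimodules correspond bijectively to those of reduced data.*
2. *For arbitrary $M$, a bimodule $E$ is centered if and only if $H_E$ is centered. The isomorphism classes of centered bimodules correspond bijectively to those of reduced data with $G$ and $P$ centered.*
3. *A centered $E$ is local if and only if $P=0$. In that case $E\cong\bigoplus p_iM$.*

Weaver's Theorem 19 is thus the case $P=0$ of the centered case of Theorem A. Over a factor, centered bimodules are classified by a cardinal together with the unitary equivalence class of a positive contraction on a Hilbert space that does not have $1$ as an eigenvalue.

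The next result is an analogue of Takesaki's theorem on conditional expectations.

**Theorem C.** *Let $E=E(H,J,U)$, and put $\alpha_t(x)=U_tx\Delta^{-it}$.*

1. *A closed self-adjoint sub-bimodule is complemented if and only if it is invariant under all $\alpha_t$.*
2. *Every closed self-adjoint sub-bimodule of $E\oplus E$ is complemented if and only if $U$ commutes with $\operatorname{End}(H)$. In that case the same holds for $E$.*

Local bimodules satisfy the condition in part 2. So this contains [We, Theorem 18] and removes its hypothesis that the sub-bimodule be centered.

For the last theorem we cut $M$ by a central projection so that it acts faithfully on $H$.

**Theorem D.** *Let $E=E(H,J,U)$ and $N=\rho(M)'\supset M$. There is a unique n.s.f. operator-valued weight $T$ from $N$ to $M$ such that*
$$E=\{x\in X(H):T(xx^*)\text{ is bounded}\},\qquad \langle x,x^\sharp\rangle=T(xx^*)\quad(x\in E).$$

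Section 9 shows by an example that the modular group in Theorem A is a real constraint on the correspondence.

## 2. Preliminaries

Hilbert space inner products $(\cdot\mid\cdot)$ are linear in the second variable. On $X(H)$ and $D(H)$, "weak\*" refers to the ultraweak operator topology. We use the following standard facts; see [Ta, Chapters VI–IX].

Let $\mathcal A$ be the algebra of $\sigma$-entire elements of $M$, and let
$$\mathcal T=\{a\in\mathcal A:\sigma_z(a)\in\mathfrak n\cap\mathfrak n^*\text{ for all }z\in\mathbb C\}.$$
For $a,b\in\mathfrak n$ and $c\in\mathcal A$ we have $ac\in\mathfrak n$ and
$$\Lambda(ac)=\Lambda(a)\sigma_{i/2}(c),\qquad \Lambda(a)b^*=aJ_\varphi\Lambda(b).\tag{2}$$

There are positive contractions $e_j\in\mathfrak n$ with $e_j^2\uparrow1$. Gaussian smoothing along $\sigma$ gives two more approximations.

- **(T1)** Every $a\in\mathfrak n$ is the strong\* limit of a bounded net $a_j\in\mathcal T$ with $\Lambda(a_j)\to\Lambda(a)$.
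- **(T2)** There is a net $f_j\in\mathcal T$ such that, for each $z$, the net $\sigma_z(f_j)$ is bounded and tends to $1$ strongly\*.

For every correspondence $H$ there are partial isometries $w_k\in X(H)$ with $\sum w_kw_k^*=1$.

A vector $\xi\in H$ is *left bounded* if $\|\xi b^*\|\le C\|\Lambda(b)\|$ for all $b\in\mathfrak n$. It is *right bounded* if $\|b\xi\|\le C\|\Lambda(b)\|$ for all $b\in\mathfrak n$. A left bounded $\xi$ defines $L(\xi)\in X(H)$ by $L(\xi)J_\varphi\Lambda(b)=\xi b^*$, and
$$L(\xi)\Lambda(a)=\xi\,\sigma_{i/2}(a)\qquad(a\in\mathcal T).\tag{3}$$
By (2), $x\Lambda(a)$ is left bounded for $x\in X(H)$ and $a\in\mathfrak n$, and $L(x\Lambda(a))=xa$. In particular, left bounded vectors are dense.

We use one result of Wirth ([Wi, Proposition 4.8], restated in [KW, §2.5]).

**(W)** *In a Tomita correspondence, the vectors $\xi\in\bigcap_z\operatorname{dom}A^{iz}$ such that every $A^{iz}\xi$ is both left and right bounded form a dense subspace.*

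A closed real subspace $K$ of a Hilbert space is *standard* if $K\cap iK=0$ and $K+iK$ is dense. The operator $S(\xi+i\eta)=\xi-i\eta$, for $\xi,\eta\in K$, is then closed. Its polar decomposition $S=JA^{1/2}$ gives an antiunitary involution $J$ and a unitary group $U_t=A^{it}$ commuting with $J$. This is a bijection between standard subspaces and such pairs $(J,U)$, with inverse $K=\ker(1-JA^{1/2})$; see [RvD].

**Lemma 1.** *Let $K$ be standard, with data $(J,U)$.*

1. *A dense $U$-invariant subspace of $\operatorname{dom}S$ is a core for $S$.*
2. *Let $K'\subset K$ be a closed real subspace, and let $H'$ be the closure of $K'+iK'$. Suppose that $K'+iK'$ contains a $U$-invariant complex subspace that is dense in $H'$. Then $H'$ is invariant under $U$ and $J$, and $K'=K\cap H'$.*

*Proof.* (1) Let $\eta\in\operatorname{dom}A^{1/2}$ be orthogonal to the subspace in the graph inner product, and let $\xi$ lie in the subspace. If $e_A$ is the spectral measure of $A$, then the finite measure $(1+s)\,d(\eta\mid e_A(s)\xi)$ on $(0,\infty)$ annihilates every function $s^{it}$. Hence it is zero. So $\eta\perp\xi$, and by density $\eta=0$.

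(2) The space $H'$ reduces $A$. By the parallelogram law, $K'+iK'$ is closed in the graph norm of $S$. The argument of (1), applied to $A|_{H'}$, therefore gives $K'+iK'=\operatorname{dom}S\cap H'$. Hence $K'=K\cap H'$. Also $J$ maps the dense subspace $A^{1/2}(\operatorname{dom}S\cap H')$ of $H'$ into $H'$. ∎

The next lemma is the usual analytic generator argument.

**Lemma 2.** *Let $\pi$ be a normal representation or antirepresentation of $M$, and let $A$ be positive, self-adjoint and nonsingular. The following are equivalent.*

- *(a) $A^{it}\pi(a)A^{-it}=\pi(\sigma_t(a))$ for all $a\in M$ and $t\in\mathbb R$.*
- *(b) $\pi(\sigma_z(c))A^{iz}\subset A^{iz}\pi(c)$ for all $c\in\mathcal A$ and $z\in\mathbb C$.*
- *(c) $\pi(\sigma_{-i}(c))A\subset A\pi(c)$ for all $c\in\mathcal A$.*

*Proof.* Analytic continuation gives (a)⇒(b), and (b)⇒(c) is trivial.

Assume (c). Take $c\in\mathcal A$ and vectors $\xi,\eta$ in a bounded spectral subspace of $\log A$. The function
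$$f(z)=\big(A^{i\bar z}\eta\mid\pi(\sigma_z(c))A^{iz}\xi\big)$$
is entire and bounded on horizontal strips. Applying (c) to $\sigma_z(c)$ gives $f(z-i)=f(z)$. By Liouville's theorem $f$ is constant, and (a) follows by density. ∎

## 3. Real forms and a density lemma

A *Jordan subspace* of $X(H)$ is a real subspace $V$ with $a^*Va\subset V$ for all $a\in M$ (compare [Sh]). A *real form* is a weak\* closed Jordan subspace such that $VL^2$ is total in $H$. Put
$$E_V=\{(u+iv,\;u^*+iv^*):u,v\in V\}\subset D(H).$$
By polarization, $E_V$ is a self-adjoint sub-bimodule of $D(H)$, and $V+iV$ is a sub-bimodule of $X(H)$.

The next lemma is a spatial form of Weaver's linking algebra construction.

**Lemma 3.** *If $V$ is a real form, then $E_V$ is a W\* Hilbert \*-bimodule. Every W\* Hilbert \*-bimodule is isomorphic to some $E_V$. Moreover, $E_V\cong E_{V'}$ if and only if there is a unitary bimodule map $W:H\to H'$ with $WV=V'$.*

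*Proof.* The algebraic axioms, normality and completeness are immediate for $E_V$. Its unit ball is weak\* compact. It is therefore compact in the weaker \*-weak topology.

Conversely, given $E$, let $H$ be the separated completion of $E\odot L^2$ for
$$(x\otimes\xi\mid y\otimes\eta)=(\xi\mid\langle x^\sharp,y\rangle\eta).$$
This is a correspondence; its left action is normal because $E$ is normal. Define $\ell(x)\in X(H)$ by $\ell(x)\eta=x\otimes\eta$. Then $\ell$ is a bimodule map and $\ell(x^\sharp)^*\ell(y)=\langle x,y\rangle$. Hence
$$x\mapsto(\ell(x),\ell(x^\sharp)^*)$$
is an isometric embedding of $E$ in $D(H)$ that preserves all the structure.

Testing against the vectors $y\otimes\xi$ shows that this embedding is \*-weak to weak\* continuous on the unit ball. So the unit ball of the image is weak\* compact, and the image is weak\* closed by the Krein–Šmulian theorem. The image is $E_V$ for the real form $V=\{\ell(x):x=x^\sharp\}$.

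This construction is natural under isomorphisms. Applied to $E_V$, it returns $(H,V)$, because $VL^2$ is total. This proves the last assertion. ∎

The same proof shows that the closed sub-bimodules of $E_V$ are exactly its weak\* closed ones.

For a Jordan subspace $V$ and a closed real subspace $K\subset H$, define
$$K(V)=\overline{\operatorname{span}}_{\mathbb R}\{a^*v\Lambda(a):v\in V,\ a\in\mathfrak n\},$$
$$V(K)=\{x\in X(H):a^*x\Lambda(a)\in K\text{ for all }a\in\mathfrak n\}.$$
Since $\mathfrak n$ is a left ideal, $V(K)$ is a weak\* closed Jordan subspace. By polarization,
$$b^*v\Lambda(a)\in K(V)+iK(V)\qquad(v\in V,\ a,b\in\mathfrak n).\tag{4}$$

The next lemma shows that passing from operators to vectors loses no information.

**Lemma 4.** *If $V$ is a weak\* closed Jordan subspace, then $V(K(V))=V$.*

*Proof.* Clearly $V\subset V(K(V))$. Let $x\in V(K(V))$ and fix $a\in\mathfrak n$. Choose finite sums with
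$$\sum_k a_{nk}^*v_{nk}\Lambda(a_{nk})\to a^*x\Lambda(a),\qquad v_{nk}\in V,\ a_{nk}\in\mathfrak n.$$
Put $v_n=\sum_k a_{nk}^*v_{nk}a_{nk}\in V$ and $d_n=v_n-a^*xa$.

For any finite sum $d=\sum u_kb_k$ with $u_k\in X(H)$ and $b_k\in\mathfrak n$, we have $\varphi(d^*d)=\|\sum u_k\Lambda(b_k)\|^2$. Hence $\varphi(d_n^*d_n)\to0$.

We now make an Egorov-type cut. Choose positive $\varepsilon_n\to0$ with $\varepsilon_n^{-2}\varphi(d_n^*d_n)\to0$, and let
$$q_n=1_{[0,\varepsilon_n^2]}(d_n^*d_n)\in M.$$
Then $\|d_nq_n\|\le\varepsilon_n$ and $\varphi(1-q_n)\to0$. By (2), for $b\in\mathfrak n$,
$$(1-q_n)J_\varphi\Lambda(b)=\Lambda(1-q_n)b^*\to0.$$
So $q_n\to1$ strongly on $L^2$, and by normality also on $H$. The elements
$$q_nv_nq_n=q_na^*xaq_n+q_nd_nq_n$$
of $V$ are therefore bounded and converge strongly to $a^*xa$. Thus $a^*xa\in V$. Taking $a=e_j$ and passing to the limit gives $x\in V$. ∎

## 4. The modular group is automatic

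Call a closed real subspace $K$ of a correspondence $H$ *admissible* if $K+iK$ is dense and
$$c^*K\sigma_{i/2}(c)\subset K\qquad(c\in\mathcal A).$$

**Proposition 5.** *The admissible subspaces of $H$ are exactly the spaces $K=H_0\oplus K_1$, where $H=H_0\oplus H_1$ as correspondences and $K_1$ is the standard subspace of a Tomita correspondence $(H_1,J,U)$. The data $H_0,H_1,J,U$ are determined by $K$.*

*Proof.* Let $K$ be admissible.

*Step 1: splitting.* For $c\in\mathcal A$ put $Q_c\xi=c^*\xi+\xi\sigma_{i/2}(c)$. Applying admissibility to $1+c$ and to $c$ shows that $Q_cK\subset K$. Moreover,
$$2c^*\xi=Q_c\xi+iQ_{ic}\xi,\qquad 2\xi\sigma_{i/2}(c)=Q_c\xi-iQ_{ic}\xi.\tag{5}$$
The operators $Q_c$ are complex linear, so they preserve $H_0=K\cap iK$. By (5) and the density of $\mathcal A$, the space $H_0$ is a subcorrespondence.

Put $H_1=H_0^\perp$ and $K_1=K\cap H_1$. Then $K=H_0\oplus K_1$, and $K_1$ is standard in $H_1$ and invariant under every $Q_c$. Let $S=JA^{1/2}$ and $U$ be its modular objects.

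*Step 2: covariance.* For $\xi\in K_1$, formula (5) shows that $S$ exchanges $c^*\xi$ and $\xi\sigma_{i/2}(c)$. Hence $\operatorname{dom}S$ is an $\mathcal A$-bimodule, and
$$S(c\xi)=(S\xi)\,\sigma_{i/2}(c^*),\qquad S(\xi c)=\sigma_{i/2}(c^*)\,S\xi\qquad(\xi\in\operatorname{dom}S,\ c\in\mathcal A).\tag{6}$$

Let $(\pi,\pi')$ be $(\lambda,\rho)$ or $(\rho,\lambda)$. Then (6) reads $\pi'(\sigma_{i/2}(c^*))S\subset S\pi(c)$. Taking adjoints and renaming the variable gives
$$\pi(\sigma_{-i/2}(d^*))S^*\subset S^*\pi'(d)\qquad(d\in\mathcal A).$$
With $d=\sigma_{i/2}(c^*)$ we obtain
$$\pi(\sigma_{-i}(c))S^*S\subset S^*\pi'(d)S\subset S^*S\pi(c).$$
Since $S^*S=A$, Lemma 2 gives $U_t(a\xi b)=\sigma_t(a)(U_t\xi)\sigma_t(b)$.

*Step 3: the conjugation.* By Lemma 2(b) and (6), for $\xi\in\operatorname{dom}S$,
$$J\lambda(\sigma_{-i/2}(c))A^{1/2}\xi=S(c\xi)=\rho(\sigma_{-i/2}(c)^*)JA^{1/2}\xi .$$
The range of $A^{1/2}$ is dense. So $J\lambda(a)=\rho(a^*)J$ for $a\in\mathcal A$, and hence for all $a\in M$. Thus $(H_1,J,U)$ is a Tomita correspondence.

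*Converse and uniqueness.* In any Tomita correspondence, Lemma 2(b) and the defining property of $J$ give (6). By (6), $S$ fixes $c^*\xi\sigma_{i/2}(c)$ whenever it fixes $\xi$. So $H_0\oplus K_1$ is admissible. Finally, $H_0$ must equal $K\cap iK$, and $K_1$ determines $(J,U)$. ∎

**Proposition 6.** *The maps $V\mapsto K(V)$ and $K\mapsto V(K)$ are mutually inverse bijections between real forms in $X(H)$ and admissible subspaces of $H$.*

*Proof.* Let $V$ be a real form. By (2),
$$c^*\big(a^*v\Lambda(a)\big)\sigma_{i/2}(c)=(ac)^*v\Lambda(ac).$$
By (4) with $b=e_j$, the space $K(V)+iK(V)$ is dense. So $K(V)$ is admissible, and $V(K(V))=V$ by Lemma 4.

Now let $K=H_0\oplus K_1$ be admissible. We claim that the left bounded vectors of $K$ are dense in $K$. This is clear for $H_0$. For $K_1$, let $\mathcal D\subset H_1$ be the subspace in (W). It is $U$-invariant, so it is a core for $S$ by Lemma 1. Hence $\{\xi+S\xi:\xi\in\mathcal D\}$ is dense in $K_1$. These vectors are left bounded, because $J$ sends right bounded vectors to left bounded ones. This proves the claim.

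Let $\xi\in K$ be left bounded. For $a\in\mathcal T$, formula (3) gives
$$a^*L(\xi)\Lambda(a)=a^*\xi\sigma_{i/2}(a)\in K.$$
By (T1), $L(\xi)\in V(K)$. Taking $a=f_j$ as in (T2) then shows that $\xi\in K(V(K))$. Therefore $K(V(K))=K$.

Finally, $V(K)+iV(K)$ is a bimodule, so the closed span of $V(K)L^2$ contains $K(V(K))=K$. It is therefore all of $H$, and $V(K)$ is a real form. ∎

## 5. Proof of Theorem A

By Lemma 3 and Proposition 6, the W\* Hilbert \*-bimodules are, up to isomorphism, exactly the $E_{V(K)}$ with $K$ admissible. Two of these are isomorphic exactly when a unitary bimodule map carries $K$ onto $K'$. By Proposition 5, this means that $H_0\cong H_0'$ and $(H_1,J,U)\cong(H_1',J',U')$. The same proposition shows that all such data occur.

It remains to identify the models. We have $V(H_0\oplus K_1)=X(H_0)\oplus V(K_1)$, so
$$E_{V(K)}=D(H_0)\oplus E_{V(K_1)}.$$
By polarization, (1) holds for all $a,b$ as soon as it holds for $a=b$. Thus $V(K_1)$ is the set of $x\in E(H_1,J,U)$ with $x^\sharp=x$.

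Since $S$ is an antilinear involution, so is $\sharp$. Hence $E(H_1,J,U)=V(K_1)+iV(K_1)$, and $x\mapsto(x,(x^\sharp)^*)$ is an isomorphism of $E(H_1,J,U)$ onto $E_{V(K_1)}$.

In this summand $\langle x^\sharp,x\rangle=x^*x$, so it is faithful. In $D(H_0)$, every $x=(0,v^*)$ has $\langle x^\sharp,x\rangle=0$. So $E$ is faithful exactly when $H_0=0$. ∎

For a closed self-adjoint sub-bimodule $F\subset E$, we shall write
$$V_F=\{\ell(x):x=x^\sharp\in F\},\qquad K_F=K(V_F),\qquad H_F=\overline{K_F+iK_F}.$$
Then $V_F$ is a real form in $X(H_F)$, and $K_F\subset K$. By Lemma 4, $K_F$ determines $F$.

## 6. Proof of Theorem B

For $y\in Y(H_1)$, both $\bar y=JyJ_\varphi$ and $\alpha_t(y)=U_ty\Delta^{-it}$ lie in $Y(H_1)$. For $y,y'\in Y(H_1)$, the element $y^*y'$ is central in $M$. Therefore
$$\bar y^{\,*}\,\overline{y'}=J_\varphi y^*y'J_\varphi=y'^*y.\tag{7}$$
Subcorrespondences and conjugates of centered correspondences are centered.

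**Centered bimodules have centered correspondences.** Let $H^c$ be the closed span of $Y(H_E)L^2$. Then $H^c=H_0^c\oplus H_1^c$, and $H_1^c$ is invariant under $J$ and $U$. So $E$ splits orthogonally as $E^c\oplus E'$, with correspondences $H^c$ and $(H^c)^\perp$.

If $x$ is central, then $\ell(x)$ and $\ell(x^\sharp)$ belong to $Y(H_E)$. So $Z(E)\subset E^c$. Since $E^c$ is \*-weakly closed, a centered $E$ has $E'=0$.

**The converse.** Suppose $H_E$ is centered. Let $F$ be the weak\* closed span of $MZ(E)$. It suffices to prove $K_F=K$, and we may treat the two summands of $E$ separately.

For $D(H_0)$, the space $K_F$ contains $y\Lambda(a^*a)$ for all $a\in\mathfrak n$ and all $y$ in the complex space $Y(H_0)$. So $K_F=H_0$.

For $E(H_1,J,U)$, let $y\in Y(H_1)$ be entire for $\alpha$. Such elements are strongly dense in $Y(H_1)$, by Gaussian smoothing. Analytic continuation gives $\alpha_{-i/2}(y)\Delta^{1/2}\subset A^{1/2}y$. Hence, for $a,b\in\mathfrak n$,
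$$S\,y\Lambda(b^*a)=J\alpha_{-i/2}(y)J_\varphi\,\Lambda(a^*b).$$
This is (1). So $y\in Z(E)$, and
$$y^\sharp=\overline{\alpha_{-i/2}(y)}.\tag{8}$$
By (4), the vectors $y\Lambda(b^*a)$ lie in $K_F+iK_F$. They span a dense $U$-invariant subspace of $H_1$. Lemma 1 gives $K_F=K_1$.

**Reduction of the invariant.** In part 1, choose $\varphi$ to be a trace and put $U^0_t=1$. In part 2, define $U^0$ on any centered correspondence by
$$U^0_t(y\eta)=y\Delta^{it}\eta\qquad(y\in Y(H),\ \eta\in L^2).$$
This defines a unitary group, because the elements $y^*y'$ are central.

In both cases, $U^0$ implements $\sigma$ on both actions and commutes with all bimodule maps and all conjugations. Hence $U_tU^0_{-t}$ is a unitary group in $\operatorname{End}(H_1)$ commuting with $J$. So the possible groups $U$ on $(H_1,J)$ are exactly
$$U_t=B^{it}U^0_t,$$
where $B$ is positive, nonsingular, affiliated with $\operatorname{End}(H_1)$, and satisfies $JBJ=B^{-1}$. For semifinite $M$ this untwisting is the one used in [KW]. Put
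$$G=\ker(1-B),\qquad J_G=J|_G,\qquad P_1=1_{(0,1)}(B)H_1,$$
$$P=H_0\oplus P_1,\qquad h=0\oplus B|_{P_1}.$$

The conjugation $J$ identifies $1_{(1,\infty)}(B)H_1$ with the conjugate correspondence $\overline{P_1}$. So the original data are recovered as
$$H_0=\ker h,\qquad P_1=P\ominus H_0,\qquad H_1=G\oplus P_1\oplus\overline{P_1},\qquad B=1\oplus h\oplus\bar h^{-1},$$
where $J$ acts as $J_G$ on $G$ and exchanges the other two summands. These formulas apply to every reduced datum. Theorem A now proves parts 1 and 2.

**Locality.** Suppose $E$ is local. Then the form is symmetric on $Z(E)$, so $\langle x,x^\sharp\rangle=\langle x^\sharp,x\rangle$ for central $x$. Taking $x=(y,0)$ with $y\in Y(H_0)$ gives $H_0=0$.

If $P_1\ne0$, there are $\delta>0$ and a nonzero $y\in Y(H_1)$ with range in $1_{[\delta,1-\delta]}(B)H_1$. Then $\alpha_z(y)=B^{iz}y$. By (7) and (8),
$$y^*y=\langle y^\sharp,y\rangle=\langle y,y^\sharp\rangle=y^*By\le(1-\delta)y^*y,$$
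a contradiction. So $P=0$.

Conversely, suppose $P=0$. Then $U=U^0$, $Z(E)=Y(G)$ and $y^\sharp=\bar y$. By (7), $E$ is local.

In this case choose a maximal family of nonzero partial isometries $y_i=\bar y_i\in Y(G)$ with orthogonal ranges. The orthogonal complement of their ranges is centered and $J$-invariant. If it were nonzero, it would contain the range of some nonzero $y=\bar y\in Y(G)$. The polar part of $y$ would then enlarge the family. Thus
$$(G,J,U)\cong\bigoplus_i\big(p_iL^2,\,J_\varphi,\,(\Delta^{it})_t\big),\qquad p_i=y_i^*y_i.$$
Now $X(G)$ consists of the bounded columns $x=(a_i)$ with $a_i\in p_iM$. Condition (1) says exactly that $x^\sharp=(a_i^*)$ is also a bounded column. So $E\cong\bigoplus p_iM$. ∎

For local $E$ we found $U=U^0$, which commutes with $\operatorname{End}(H)$. This justifies the remark after Theorem C.

## 7. Proof of Theorem C

We have
$$U_t\big(b^*x\Lambda(a)\big)=\sigma_t(b)^*\alpha_t(x)\Lambda(\sigma_t(a)).\tag{9}$$
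Since $U_t$ commutes with $S$, it follows that $\alpha_t$ preserves $E$ and commutes with $\sharp$. By (9) and Lemma 4, a closed self-adjoint sub-bimodule $F$ is $\alpha$-invariant if and only if $K_F$ is $U$-invariant.

**Claim.** *If $K_F+iK_F$ is $U$-invariant, then $F$ is complemented.*

By Lemma 1, $H_F$ is invariant under $J$ and $U$, and $K_F=K\cap H_F$. So $E$ is the orthogonal sum of the modular models on $H_F$ and $H_F^\perp$. By Lemma 4, the first summand is $F$. This proves the claim.

**Part 1.** If $F$ is $\alpha$-invariant, the claim applies. Conversely, suppose $E=F+F'$ orthogonally. Then $H=H_F\oplus H_{F'}$ and $K=K_F\oplus K_{F'}$. The modular data split accordingly, so $U_tK_F=K_F$.

**Part 2, sufficiency.** Suppose $U$ commutes with $\operatorname{End}(H)$, and let $F\subset E$ be a closed self-adjoint sub-bimodule. The projection onto $H_F$ belongs to $\operatorname{End}(H)$, so $U$ restricts to $H_F$.

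The subspace $K_F$ is admissible in $H_F$, and it is standard there because $K_F\subset K$. By Proposition 5, its modular group $U^F_t=A_F^{it}$ implements $\sigma$ on both actions. So $U^F_tU_{-t}|_{H_F}$ is a bimodule map, and hence commutes with $U|_{H_F}$. Therefore $U^F$ commutes with $U|_{H_F}$.

It follows that $\operatorname{dom}A_F^{1/2}=K_F+iK_F$ is $U$-invariant. By the claim, $F$ is complemented. The hypothesis passes to $E\oplus E$, since $\operatorname{End}(H\oplus H)=M_2(\operatorname{End}(H))$.

**Part 2, necessity.** Suppose every closed self-adjoint sub-bimodule of $E\oplus E$ is complemented. Let $\beta_t=\operatorname{Ad}U_t$ on $\operatorname{End}(H)$. For a $\beta$-entire element $c$, put $c^\sharp=J\beta_{-i/2}(c)J$.

This defines an antilinear involution on the entire elements, and $c^\sharp S\subset Sc$. By (1), for $x\in E$ we have $cx\in E$ and $(cx)^\sharp=c^\sharp x^\sharp$.

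If $c=c^\sharp$, then $F=\{(x,cx):x\in E\}$ is a closed self-adjoint sub-bimodule of $E\oplus E$, and $H_F$ is the graph of $c$. By part 1 this graph is invariant under $U\oplus U$. So $c$ commutes with $U$. Such elements $c$ span the entire elements, which are weakly dense in $\operatorname{End}(H)$. ∎

## 8. Proof of Theorem D

We use two classical theorems.

**Connes** [Co, Theorems 9 and 13]. Let $\varphi'$ be an n.s.f. weight on $N'$. Suppose that $A$ is positive, self-adjoint and nonsingular, and that $\operatorname{Ad}A^{it}=\sigma^{\varphi'}_{-t}$ on $N'$. Then $A$ is the spatial derivative $d\psi/d\varphi'$ of an n.s.f. weight $\psi$ on $N$, and $\sigma^\psi_t=\operatorname{Ad}A^{it}$ on $N$. In particular, for $\varphi'$-bounded $\xi$,
$$\|A^{1/2}\xi\|^2=\psi(L(\xi)L(\xi)^*),$$
where the left side is $+\infty$ outside the domain.

**Haagerup** [Ha, Theorem 5.1]. Let $\varphi$ and $\psi$ be n.s.f. weights on $M$ and $N\supset M$, with $\sigma^\psi|_M=\sigma^\varphi$. Then $\psi=\varphi\circ T$ for a unique n.s.f. operator-valued weight $T$.

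**Construction of $T$.** Take $\varphi'(\rho(a))=\varphi(a)$. Its bounded vectors are our left bounded vectors, and $\sigma^{\varphi'}_{-t}(\rho(a))=\rho(\sigma_t(a))$. Covariance of the right action gives $\psi$. Covariance of the left action then gives $T$.

Since $L(b^*x\Lambda(a))=b^*xa$, we get, for $x\in X(H)$ and $a,b\in\mathfrak n$,
$$\|A^{1/2}b^*x\Lambda(a)\|^2=\varphi\big(b^*T(xaa^*x^*)b\big).\tag{10}$$
The right side is the value at $\Lambda(b)$ of the lower semicontinuous quadratic form of $T(xaa^*x^*)$.

**Elements of $E$ have bounded $T(xx^*)$.** If $x\in E$, the left side of (10) is $\|a^*x^\sharp\Lambda(b)\|^2$. Take $a=e_j$ and use the normality of $T$. The form of $T(xx^*)$ then agrees with that of $(x^\sharp)^*x^\sharp$ on the dense subspace $\Lambda(\mathfrak n)$. By lower semicontinuity it is bounded everywhere. Hence
$$T(xx^*)=(x^\sharp)^*x^\sharp=\langle x,x^\sharp\rangle .$$

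**The converse.** Suppose $T(xx^*)$ is bounded. By (10), the formula
$$y_j\Lambda(b)=S\big(b^*x\Lambda(e_j)\big)$$
defines linear operators $y_j:L^2\to H$ with $\|y_j\|^2\le\|T(xx^*)\|$. Replacing $b$ by $bc$ with $c\in\mathcal A$, and using (2) and (6), shows that $y_j\in X(H)$. For $a\in\mathcal T$, the same two formulas give
$$S\big(b^*xe_j\Lambda(a)\big)=a^*y_j\Lambda(b).$$

Let $y$ be a weak\* cluster point of $(y_j)$. The graph of $S$ is weakly closed, so $S(b^*x\Lambda(a))=a^*y\Lambda(b)$. By (T1) this extends to all $a\in\mathfrak n$. Thus $x\in E$, with $x^\sharp=y$.

**Uniqueness.** Let $T'$ have the same properties, and put $\psi'=\varphi\circ T'$. Suppose $n\in N_+$ and $T(n)$ is bounded. With $w_k$ as in Section 2, put $x_k=n^{1/2}w_k$. Then $n=\sum x_kx_k^*$ and each $x_k$ lies in $E$. By normality, $T'(n)=T(n)$.

Now suppose only that $\psi(n)<\infty$. The spectral projections $q_m=1_{[0,m]}(T(n))\in M$ increase to $1$. Also $T(q_mnq_m)=q_mT(n)q_m$ is bounded and at most $T(n)$. By lower semicontinuity,
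$$\psi'(n)\le\liminf_m\psi'(q_mnq_m)=\liminf_m\psi(q_mnq_m)\le\psi(n).$$
So $\psi'\le\psi$, and by symmetry $\psi'=\psi$. The uniqueness in Haagerup's theorem gives $T'=T$. ∎

## 9. An obstruction in type III

Over a semifinite algebra, every correspondence with a conjugation is the correspondence of a faithful bimodule: take $\varphi$ tracial and $U=1$. This fails for the Powers factors.

**Proposition 7.** *Over each Powers factor there is a nonzero correspondence $H$ with a conjugation such that, up to isomorphism, $D(H)$ is the only W\* Hilbert \*-bimodule with correspondence $H$.*

*Proof.* Let $0<\mu<1/2$ and $r=\operatorname{diag}(\mu,1-\mu)$, and let $(M,\varphi)=\bigotimes_{k\ge1}(M_2,\operatorname{tr}(r\,\cdot))$. Put
$$v_\pm=(\sqrt\mu,\pm\sqrt{1-\mu})^{\mathsf T},\qquad \omega_\pm=2^{-1/2}v_\pm v_\pm^*.$$
The matrices $\omega_\pm$ are self-adjoint and $\omega_+^2+\omega_-^2=r$. So $\omega=(\omega_+,\omega_-)$ is a unit vector in the Hilbert–Schmidt space $M_2\oplus M_2$. It induces the state $\operatorname{tr}(r\,\cdot)$ for both left and right multiplication.

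Hence $H=\bigotimes_k(M_2\oplus M_2,\omega)$ is a correspondence over $M$. Taking adjoints in every tensor factor defines a conjugation of $H$.

Let $s=e_{12}+e_{21}$ and $s'=i(e_{21}-e_{12})$, and write $s_k,s'_k$ for their copies in the $k$-th factor. Then
$$(\omega\mid s\omega s)=4\mu(1-\mu),\qquad(\omega\mid s'\omega s')=0.$$
By the law of large numbers, in the strong operator topology,
$$\frac1n\sum_{k\le n}\lambda(s_k)\rho(s_k)\to4\mu(1-\mu)\,1,\qquad \frac1n\sum_{k\le n}\lambda(s'_k)\rho(s'_k)\to0.$$

Choose $t$ with $(\mu/(1-\mu))^{it}=-i$. Then $\sigma_t(s_k)=s_k'$ for all $k$. If a subcorrespondence $H_1\subset H$ carries a Tomita structure, then $U_t$ conjugates the first sequence into the second on $H_1$. This forces $H_1=0$, and Theorem A finishes the proof. ∎
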